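\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\meas}{\int d^2z\,}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Classification of Pure $\W$ Gravity Anomalies\\ at Zero and Nonzero Central Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Wess-Zumino consistency conditions of pure $\W$ gravity, taken modulo the Ward identities, are solved without an ansatz. At zero central charge there is a theory for each finite reflection group, and it has exactly one anomaly for each conjugacy class of reflections. An explicit quadratic condition restricts which of these survive when the central charge is switched on. It leaves exactly one anomaly for every simple Lie algebra.

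\medskip
\noindent Keywords: $\W$ algebras, anomalies, Poisson cohomology, reflection groups
\end{abstract}

\section{Introduction}

Chiral $\W$ gravity couples the currents of a $\W$ algebra to gauge fields. Its classical symmetry algebra occurs in two forms. One has no central charge and is realized by polynomials in free currents \cite{Hull}. The other has a central charge and governs the classical limit of the induced theory. For $\W_3$ this limit, called pure $\W_3$ gravity, was obtained in \cite{OSSvN}. It was recovered from a zero-curvature condition in \cite{GGL}, with an apparently different anomaly.

Watts \cite{W3} reconciled the two by imposing the Wess-Zumino consistency conditions (WZCCs) only up to terms containing the Ward identities. Starting from nine chosen functionals, he found a four-parameter family of solutions containing both anomalies, and he proposed extending the method to $\W_N$. The case of $\W_4$ was treated in \cite{W4}, again from a chosen basis, and consistent $\W_N$ anomalies were constructed in \cite{AAC}.

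As will be seen, finding \emph{all} solutions amounts to computing the variational Poisson cohomology of the algebra. Bakalov, De Sole and Kac \cite{BDK} computed it for free fields, affine algebras and the Virasoro algebra, and proved it finite-dimensional for the algebras considered here. At zero central charge the bracket is of hydrodynamic type. Such brackets are locally rigid where their metric is nondegenerate \cite{Get}, but here the metric degenerates along a singular hypersurface. Particular deformations are known from the theory of \emph{pairs} of brackets, namely the one-loop deformation of \cite{DZ} and the Drinfeld-Sokolov deformations analysed in \cite{DLZ}. These works do not decide whether a single bracket has others.

The aim here is to determine the whole space of anomalies. The results are as follows.
\begin{itemize}
\item[(A)] For the centerless algebra of any finite real reflection group $G$, the anomalies modulo counterterms and Ward identities correspond bijectively to the $G$-invariant functions $k$ on the set of mirrors.
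\item[(B)] The deformation of the algebra defined by $k$ extends to second order only if
\begin{equation}\label{quadric}
(m+12)(k_+^2+k_-^2)=10\,m\,k_+k_-
\end{equation}
for each edge of the Coxeter diagram. Here $m\geq3$ is the label of the edge and $k_\pm$ are the values of $k$ at its ends.
\item[(C)] For the principal $\W$ algebra of any simple Lie algebra at nonzero central charge, the space of anomalies is one-dimensional.
\end{itemize}

The main result is (A), which to my knowledge was previously established only in rank one \cite{BDK}. Statement (C), which completes the problem posed in \cite{W3}, is deduced from (A) and (B). The answer in (A), and the idea of reducing to small codimension, have a model in the deformation theory of symplectic quotient singularities \cite{EG}. A relative of (B) is the genus two constraint found by computer for dihedral double ramification hierarchies in \cite{BDGR}; no hierarchy or second bracket is assumed here.

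\section{Pure $\W$ Gravity}

\subsection{Transformations and Ward Identities}

The fields are currents $u_i$ of spins $d_i\geq2$ and gauge fields $h^i$, $i=1,\dots,n$, depending on $(z,\bar z)$. A prime stands for $\p=\p_z$. Local expressions are complex polynomials in the fields and their derivatives, without explicit dependence on the coordinates. An integral denotes such an expression modulo total derivatives.

The algebra is specified by a skew-adjoint matrix $P$ of differential operators in $\p$, local in $u$, which defines a Poisson bracket. The current $u_1$ is the stress tensor, so that $P\epsilon=\p u$ for $\epsilon=(1,0,\dots,0)$. Put
\begin{equation}
[\epsilon,\eta]^i=\frac{\delta}{\delta u_i}\int\epsilon\cdot P\eta .
\end{equation}
The transformations, and the quantities $\omega_i$ whose vanishing constitutes the Ward identities, are
\begin{equation}\label{trans}
\delta_\epsilon u=P\epsilon,\qquad \delta_\epsilon h=\pb\epsilon+[\epsilon,h],\qquad \omega=Ph-\pb u .
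\end{equation}
The sign $\approx$ denotes equality modulo the ideal generated by the $\omega_i$ and their derivatives.

\subsection{The Algebras}

Let $G$ be a finite real reflection group, acting on its complexified Euclidean space $V$ without nonzero fixed vectors. Let $u_i(x)$ be basic invariants of degrees $d_i$, with $u_1=\frac12(x,x)$. The centerless algebra is induced from the free currents $x$:
\begin{equation}\label{P0}
(P_0)_{ij}=\nabla u_i\cdot\p\circ\nabla u_j .
\end{equation}
Its coefficients are polynomial in $u$ and $u'$ \cite{Dub}.

The \emph{degree} of an expression is its number of derivatives. Its \emph{weight} is computed by giving weight $d_i$ to $u_i$ and $1$ to $\p$.

If $G$ is the Weyl group of a simple Lie algebra, principal Drinfeld-Sokolov reduction gives an operator $P$ with the following properties \cite{DS,DLZ}. It is homogeneous in weight, it equals $P_0$ plus terms of higher degree, and
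\begin{equation}
P_{11}=\kappa\p^3+2u_1\p+u_1',
\end{equation}
where $\kappa\neq0$ is proportional to the central charge. For $\W_3$ one has also $P_{21}=3u_2\p+u_2'$ and
\begin{equation}\label{W3}
30P_{22}=\kappa^2\p^5+\kappa\left(10u_1\p^3+15u_1'\p^2+9u_1''\p+2u_1'''\right)+16u_1\p\circ u_1 .
\end{equation}
With $\kappa=1$, $(u_1,u_2)=(u,v/30)$, $(h^1,h^2)=(h,b)$ and parameters $(\epsilon,\lambda)$, equations (\ref{trans}) are those of \cite{W3}.

\section{The Consistency Conditions as Cohomology}\label{sec-wz}

An \emph{anomaly} is a local functional $\Delta[\epsilon]$, linear in $\epsilon$, such that
\begin{equation}\label{WZ}
\delta_\epsilon\Delta[\eta]-\delta_\eta\Delta[\epsilon]\approx\Delta\big[[\eta,\epsilon]\big].
\end{equation}
It is \emph{trivial} if $\Delta[\epsilon]\approx\delta_\epsilon S$ for a local functional $S$. Every solution of the generalized WZCCs of \cite{W3} satisfies (\ref{WZ}). This section eliminates $h$ and $\bar z$ by standard methods of local BRS cohomology \cite{BBH}.

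Introduce anticommuting ghosts $\theta^i$ of weights $1-d_i$, the functional $\Pi=\frac12\int\theta\cdot P\theta$ of weight $1$, and the odd derivation
\begin{equation}
Qu=P\theta,\qquad Q\theta=\frac{\delta\Pi}{\delta u},\qquad Qh=\pb\theta+[\theta,h].
\end{equation}
Then (\ref{WZ}) reads $Q\Delta[\theta]\approx0$.

Let $A$ be the algebra generated by $u$, $\theta$ and their $\p$-derivatives, and let $F=A/\p A$. Both are graded by ghost number. The Jacobi identity gives $Q^2=0$ on $A$, and $H(F)$ is the variational Poisson cohomology. Elements of $F^1$ and $F^2$ have unique forms $\int\theta^iY_i$ and $\frac12\int\theta\cdot K\theta$, with $K$ skew-adjoint.

Let $B$ be the algebra of all local expressions in $u,h,\theta$, modulo $\approx$. It is freely generated by the $\p$-derivatives of $u$ and all derivatives of $h$ and $\theta$. Let $\iota$ be the odd derivation with $\iota\theta=h$ and $\iota u=\iota h=0$. Before taking the quotient one finds on generators that $Q\iota+\iota Q=\pb+R$, where $Ru=\omega$ and $R\theta=Rh=0$. Hence $[Q^2,\iota]=[Q,R]$. Applied to $u$ and $\theta$, this gives $Q\omega\approx0$ and $Q^2h\approx0$. So $Q$ is a differential on $B$, and
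\begin{equation}\label{homot}
\pb=\{Q,\iota\}\ \mbox{ on }B,\qquad \p=\{Q,\p/\p\theta^1\}\ \mbox{ on }A.
\end{equation}
The second identity holds because $u_1$ generates translations.

In ghost number $j\geq1$, Euler's formula exhibits $B^j$ as a direct summand of $B^{j-1}\otimes\Theta$, where $\Theta$ is the span of the ghosts and their derivatives. This tensor product is free over $\C[\p,\pb]$ because $\Theta$ is. Thus $\pb$ is injective on $B^j/\p B^j$, and in the same way $\p$ is injective on $A^j$. Together with (\ref{homot}), this gives exact sequences
\begin{gather}
0\to H^j(A)\to H^j(F)\to H^{j+1}(A)\to0,\label{seq}\\
H^1(B/\p B)\to\{\mbox{anomalies}\}/\{\mbox{trivial ones}\}\to H^2(B/\p B)\to0 .\label{seq2}
\end{gather}
The surjections send a density $a$ to $b$, where $Qa=\p b$ and $Qa=\pb b$ respectively. In (\ref{seq2}) a preimage of $b$ is $\iota b$.

Finally, replacing $\pb^{l+1}\theta$ by $Q\pb^lh$ is a triangular change of generators of $B$. It writes $B$ as $A$ tensored with contractible pairs, with a contraction commuting with $\p$. Hence $H(B/\p B)=H(F)$. The conclusion is that \emph{if $H^1(F)=0$, then}
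\begin{equation}\label{corr}
\tfrac12\int\theta\cdot K\theta\ \longmapsto\ \Delta[\epsilon]=\meas\epsilon\cdot Kh
\end{equation}
\emph{is an isomorphism from $H^2(F)$ onto the anomalies modulo trivial ones.}

\section{Anomalies at Zero Central Charge}\label{sec-zero}

In this section $P=P_0$. The complexes $A$ and $F$ make sense with rational functions or series in $u$ as coefficients, and they are covariant under changes of coordinates, with $\theta$ a covector. The sequence (\ref{seq}) holds for all these versions by the same proof. The plan is to show that every cocycle becomes exact once poles are allowed, and then to study the poles.

\subsection{Poles along a Mirror}

Let $V^\circ$ be the complement of the mirrors, and let $A^\circ$, $F^\circ$ be the complexes with coefficients in $\C[V^\circ]^G$. With $\xi=\theta^i\nabla u_i$ one has $Qx=\xi'$ and $Q\xi=0$. Up to contractible pairs, this is the algebraic de Rham complex of $V^\circ$ tensored with the exterior algebra $\Lambda[\xi]$. Therefore
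\begin{equation}\label{open}
H(A^\circ)=\left(H_{\rm dR}(V^\circ)\otimes\Lambda[\xi]\right)^G .
\end{equation}
By the theorems of Brieskorn and Grothendieck \cite{Bri}, the algebraic de Rham cohomology of a hyperplane complement is isomorphic to the algebra of forms generated by the $d\log\ell$, where $\ell$ runs over the equations of the hyperplanes.

Fix a mirror $H$, with unit normal coordinate $y$. Let $H^\circ$ be $H$ with the other mirrors removed. Along $H^\circ$, coordinates on $V/G$ are $t=y^2/2$ and orthonormal coordinates on $H$. In these coordinates $P_0=(2t\p+t')\oplus\p$. If $\vartheta$ is the ghost of $t$ and $\phi=\log y$, then
\begin{equation}
Q\vartheta=\vartheta\vartheta',\qquad Q\phi=\vartheta'+\vartheta\phi' .
\end{equation}
Expanding in $t$ and discarding nonnegative powers gives the \emph{polar part} along $H$; equality of polar parts is written $\equiv$. An element of $A^\circ$ is polynomial exactly when all its polar parts vanish, and likewise for the coefficients $Y_i$ and $K$ of elements of $F^\circ$.

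The polar parts form a complex $L_H$. It is the tensor product of the free-field complex of $H^\circ$ with the quotient $L=A(\C[t^{\pm1}])/A(\C[t])$.

On $A(\C[t])$ the weight operator is $\{Q,\p/\p\vartheta'\}$, so only weight zero contributes to cohomology, as in \cite{BDK}. This part is spanned by $1$, $\vartheta'$, $\vartheta\vartheta''=Q\vartheta'$ and $\vartheta\vartheta'\vartheta''$, leaving the classes $1$ and $\vartheta\vartheta'\vartheta''$. By (\ref{open}) in rank one, the classes of $A(\C[t^{\pm1}])$ are $1$ and $Q\phi$. So $H(L)$ has a basis consisting of $Q\phi$ and one class $\nu$ of ghost number two, and
\begin{equation}\label{polar}
H(L_H)=(\C\,Q\phi\oplus\C\,\nu)\otimes H_{\rm dR}(H^\circ)\otimes\Lambda[\xi|_H].
\end{equation}

\emph{For $j\geq1$, a class in $H^j(F^\circ)$ is determined by its polar classes.} By (\ref{seq}) it suffices to prove this for $H^j(A^\circ)$. Represent a class by an invariant logarithmic form $\varpi$ with values in $\Lambda[\xi]$. Near $H$, each $d\log\ell$ other than $d\phi$ differs from its restriction to $H$ by the differential of a power series in $y$. So the polar class is $Q\phi\cdot{\rm Res}_H\varpi$; the normal component of $\xi$ is absent from it by reflection invariance. If all these classes vanish, the residues vanish as forms, and $\varpi$ has no poles. Being invariant under scaling of $x$, it then lies in $\Lambda^j[\xi]^G$. This space is zero, since an invariant element has no component along any normal, and the normals span $V$.

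In particular, every polynomial cocycle $C\in F^2$ can be written as
\begin{equation}
C=QY,\qquad Y\in (F^\circ)^1,
\end{equation}
and each polar part of $Y$ is a cocycle of $L_H/\p L_H$.

These cocycles are easily listed. Let $Z$ run over the codimension two intersections of mirrors. For $Z\subset H$, let $\ell_Z$ be a linear equation of $Z$ in $H$, extended to $V$ by orthogonal projection. Consider, for $a\in H$,
\begin{align}
X_H&=\tfrac12\int\phi'\vartheta',\nonumber\\
Q\int\phi'\log\ell_Z&=\int\left(\phi'\,Q\log\ell_Z-(\log\ell_Z)'\,Q\phi\right),\label{list}\\
Q\int\phi\,(a,x)&=\int\left((a,x)\,Q\phi-\phi'(a,\xi)\right).\nonumber
\end{align}
The last two are closed and free of logarithms. Under (\ref{seq}) they map to $Q\phi\,Q\log\ell_Z$ and $-Q\phi\,(a,\xi)$.

For the first, a direct computation gives
\begin{equation}\label{QX}
QX_H=\tfrac12\int\vartheta\vartheta''',
\end{equation}
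which is regular. It is not the coboundary of anything regular: in a regular coboundary of degree three, the coefficient of $\p^3$ in $K_{tt}$ is divisible by the leading coefficient $2t$ of $(P_0)_{tt}$. So $X_H$ and $\int Q\phi$ form a basis of $H^1(L/\p L)$. By (\ref{seq}) and (\ref{polar}), the expressions (\ref{list}) and $\int Q\phi$ then account for all of $H^1(L_H/\p L_H)$. Hence
\begin{equation}\label{normal}
Y\equiv k_HX_H+Q\int\phi\,(a_H,x)+\int\psi_H\cdot P_0\theta ,
\end{equation}
with a unique number $k_H$ and a unique vector $a_H\in H$. Here $\psi_H$ is the variational derivative of a functional with poles, possibly including multiples of $\int\phi$ and $\int\phi'\log\ell_Z$. It contains no logarithms. It is also \emph{closed}: the skew-adjoint part $d\psi_H$ of its linearization vanishes.

By (\ref{QX}) and the remark after it, $k_H$ can be read off from the degree three part of $C$:
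\begin{equation}\label{kH}
k_H=\mbox{coefficient of $\p^3$ in $K_{tt}$ at $t=0$}.
\end{equation}
It depends only on the class of $C$ and on the $G$-orbit of $H$.

\subsection{Patching the Poles}\label{sec-patch}

The pointwise stabilizer of $Z$ is a dihedral group $G_Z$, of order $2m$ with $m=m_Z\geq2$. Let $(r,\chi)$ be polar coordinates on $Z^\perp$. Near a generic point of $Z$ the map $V/G_Z\to V/G$ is \'etale, so coordinates on $V/G$ are
\begin{equation}
u=r^2/2,\qquad v=r^m\cos(m\chi)/m,
\end{equation}
together with orthonormal coordinates on $Z$. In these coordinates
\begin{equation}\label{dih}
P_0=\begin{pmatrix}2u\p+u'&mv\p+(m-1)v'\\ mv\p+v'&g\p+\frac12g'\end{pmatrix}\oplus\p,\qquad g=(2u)^{m-1}.
\end{equation}

The Cousin complex of a polynomial ring is exact \cite{Sharp}, which has the following consequence. An equivariant family of polar parts has an obstruction at each $Z$, lying in the local cohomology module
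\[
M_Z=\bigoplus_{i,j\geq1}\C(Z)\,u^{-i}v^{-j},
\]
in which monomials with a nonnegative exponent are set to zero. The family comes from an element of $\C[V^\circ]^G$ if and only if all the obstructions vanish. The obstruction at $Z$ vanishes if a $G_Z$-invariant rational function has exactly the required poles near a generic point of $Z$. Taking the obstruction commutes with regular differential operators. These statements apply coefficientwise to differential polynomials.

\emph{The operator $P_0$ is injective on vectors of differential polynomials with coefficients in $M_Z$.} To see this, filter by the pole order $i+j$ and extend scalars to rational functions of the derivatives of the coordinates. The leading part of $\p$ is $D=u'\p_u+v'\p_v$. In the linear coordinates $u-u'v/v'$ and $v$, for which $M_Z$ has the same description, $D=v'\p_v$. So $D$ is injective. For $0<\lambda<1$ so is $vD+\lambda v'$, whose eigenvalues are $(\lambda-j)v'$.

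For $m\geq3$, the leading part of the matrix in (\ref{dih}) has lower right entry zero and off-diagonal entries $mvD+(m-1)v'$ and $mvD+v'$. It is therefore injective. For $m=2$, use instead the coordinates $t_1,t_2$ of the two orthogonal mirrors. The leading part is then diagonal, with entries $2t_iD+t_i'$, and these are injective for the same reason.

\subsection{A Basis of Cocycles}

Let $k$ be any invariant function on the mirrors. The claim is that there is a $Y_k\in(F^\circ)^1$ with polar parts
\begin{equation}\label{data}
Y_k\equiv k_H\Big(X_H+\frac16\sum_{Z\subset H}(m_Z-2)\,Q\int\phi'\log\ell_Z\Big).
\end{equation}
It suffices to solve this problem near a generic point of each $Z$.

The terms belonging to the other intersections have the form $Q\int\phi_H'f_H$, with $f_H$ regular near that point. They are the polar parts of $\sum_{H\supset Z}Q\int\phi_H'f_H$. Indeed, along one mirror the other summands of $\sum f_Hd\phi_H$ add up to a regular reflection-invariant one-form on $V$, and such a form is regular in the coordinate $t$.

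For the remaining terms, let $\eta$ be the angle measured from $H$, and let $\sigma=\pm1$ be the value of $\cos m\chi$ there. Let $\theta^u,\theta^v$ be the ghosts of $u,v$, and put $\rho=\log r$ and $\Gamma=\sigma r^{m-2}\theta^v$. One may replace $\log\ell_Z$ by $\rho$, since up to a constant they differ by a multiple of $t$. From $\xi=\theta^u\nabla u+\theta^v\nabla v$ on $Z^\perp$, and from (\ref{dih}),
\begin{align*}
\vartheta&=\theta^u-\Gamma\,\frac{\sin(m-1)\eta}{\sin\eta}
=\theta^u-(m-1)\Gamma+\tfrac16m(m-1)(m-2)\Gamma\eta^2+O(\eta^4),\\
Q\rho&=\p\theta^u+\theta^u\rho'+(\Gamma'+\rho'\Gamma)\cos m\eta-(m-1)\Gamma\eta'\sin m\eta .
\end{align*}
The polar part to be produced is
\[
\tfrac12k_H\int\phi'\left(\vartheta'+\tfrac13(m-2)(Q\rho-\vartheta\rho')\right).
\]
Multiples of $\eta^2$ in the bracket give regular terms. The terms in $\Gamma\eta\eta'$ cancel, which is the reason for the coefficient in (\ref{data}). What is left is
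\begin{equation}\label{left}
\begin{split}
\frac{k_H}6\int\phi'\Big(&(m+1)\,\p\theta^u-(2m-1)\,\sigma r^{m-2}\,\p\theta^v\\
&-(m-1)(m-2)\,\sigma r^{m-4}\,u'\theta^v\Big).
\end{split}
\end{equation}

So one needs $G_Z$-invariant logarithmic one-forms with residues $k_H$, $k_H\sigma r^{m-2}$ and, if $m\geq3$, $k_H\sigma r^{m-4}$. When the exponent is nonnegative, the residue is an equivariant polynomial $f_H$ on $H$, and $\sum f_Hd\phi_H$ is such a form. The only other case is $m=3$ with residue $k_H\sigma/r$. There $k_H$ is the same on all three mirrors, and $3k_H\,d\chi/(r\sin3\chi)$ is a rational invariant form with this residue.

Thus $Y_k$ exists. It may be taken homogeneous of degree two and weight one, like (\ref{data}). By (\ref{QX}),
\begin{equation}\label{Ck}
C_k=QY_k=\tfrac12\int\theta\cdot K_k\theta
\end{equation}
has no poles. It is a polynomial cocycle of degree three and weight one, whose invariants (\ref{kH}) are the given $k_H$.

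\subsection{The General Anomaly}

It remains to show that a polynomial cocycle $C=QY$ with all $k_H=0$ is a polynomial coboundary. The vectors $a_H$ in (\ref{normal}) form an equivariant family, so $\sum_HQ\int\phi_H(a_H,x)$ is a cocycle of $F^\circ$. By the residue computation above, subtracting it from $Y$ removes all the $a_H$. Then $Y\equiv\int\psi_H\cdot P_0\theta$, and by averaging the closed covectors $\psi_H$ may be taken equivariant.

The polar parts $P_0\psi_H$ have no obstruction, because up to sign they are those of $Y$. Since $P_0$ is injective on obstructions, the $\psi_H$ have none either. They are therefore the polar parts of a single covector $\psi$ on $V^\circ/G$. Both $Y-\int\psi\cdot P_0\theta$ and $d\psi$ are then polynomial.

The polynomial variational complex is exact, by the usual scaling homotopy. So $d\psi=d\psi_0$ for a polynomial $\psi_0$. Now $Q\int\psi\cdot P_0\theta=\int Q\psi\cdot Qu$ depends only on $d\psi$, because $Qu$ is odd. Hence
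\[
C=Q\Big(Y-\int\psi\cdot P_0\theta+\int\psi_0\cdot P_0\theta\Big)
\]
is a polynomial coboundary.

A shorter argument gives $H^1(F)=0$. A polynomial one-cocycle has no poles, so it is exact in $F^\circ$. It thus equals $\int\psi\cdot P_0\theta$ with $\psi$ closed and $P_0\psi$ polynomial. The operators $2t\p+t'$ and $\p$ multiply the leading coefficient of a pole of order $j$ by $(1-2j)t'$ and $-jt'$, so neither removes a pole. Hence $\psi$ is polynomial, and it is the variational derivative of a polynomial functional.

Together with (\ref{corr}), this proves (A).

\medskip\noindent\textbf{Theorem A.} \emph{For the centerless algebra of $G$, $H^1(F)=0$, and (\ref{kH}) identifies $H^2(F)$ with the $G$-invariant functions on the mirrors. The general solution of (\ref{WZ}) is}
\begin{equation}
\Delta[\epsilon]\approx\meas\epsilon\cdot K_kh+\delta_\epsilon S,
\end{equation}
\emph{with $S$ local and $k$ uniquely determined. It is trivial only for $k=0$.}
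\medskip

So there are two independent anomalies for $B_n$, $F_4$ and $I_2(m)$ with $m$ even, and one for every other irreducible group.

\section{Anomalies at Nonzero Central Charge}

\subsection{A Second-Order Consistency Condition}

Suppose that $P_0+\kappa P_1+\kappa^2P_2$ satisfies the Jacobi identity modulo $\kappa^3$, with $P_j$ polynomial of degree $2j+1$. Let $\Pi_j$ be the corresponding elements of $F^2$. The hypothesis says that $\Pi_1$ is a cocycle for $P_0$ and that the Schouten bracket $[\Pi_1,\Pi_1]$ vanishes in $H^3(F)$. It depends only on the invariants $k$ of $\Pi_1$. Everything in this subsection remains valid with coefficients in $\C[\varepsilon]/(\varepsilon^2)$.

The problem first reduces to rank two. Complete the coefficients at a generic point of $Z$, and use the splitting (\ref{dih}). The Poincar\'e lemma along $Z$ and the weight homotopy $\p/\p(\p\theta^u)$ act term by term on power series. They give
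\[
H(\hat A)=H(A_{\rm dih})\otimes\Lambda[\xi|_Z].
\]
By (\ref{seq}), $H^3(F_{\rm dih})$ injects into $H^3(\hat F)$. By Theorem A and (\ref{seq}), $H^1(A_{\rm dih})=H^2(A_{\rm dih})=0$, so $H^2(\hat F)$ and $H^2(F_{\rm dih})$ agree in degree three. Hence the dihedral cocycle with the same values $k_\pm$ on the mirrors $\sigma=\pm1$ also extends to second order.

So let $G$ be dihedral with $m\geq3$, and take $\Pi_1,\Pi_2$ of weight one. Set $\kappa=1$, since the degree keeps track of the order. Counting weights shows that $P_{11}=2u\p+u'+c\p^3$ with $c$ constant, that the corrections to $P_{12}$ do not contain $v$, and that $P_{22}$ is at most linear in $v$.

Impose $u=\frac12$ and form the Dirac bracket $P_{22}-P_{21}P_{11}^{-1}P_{12}$, which obeys the Jacobi identity to the same order (see \cite{DKV} for this reduction). Only generic momenta will be used, so the zero mode of $u$ plays no role. For $\gamma_i=e^{q_iz}$, the bracket of $\int\gamma_1v$ and $\int\gamma_2v$ has the form
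\begin{equation}\label{Dirac}
\int\Big(\gamma_1E(\p)\gamma_2+J(q_1,q_2)\,v\gamma_1\gamma_2+(D_v\gamma_1)\,T(\p)^{-1}D_v\gamma_2\Big).
\end{equation}
Here $D_v=mv\p+(m-1)v'$ and, with $s=q_1+q_2$ and $p=q_1q_2$,
\begin{gather*}
T(q)=q+cq^3,\qquad E(q)=q+\alpha q^3+\beta q^5,\\
J=(q_2-q_1)(as^2+bp)+\mbox{terms of degree five}.
\end{gather*}
The corrections to $P_{12}$ have constant coefficients and are divisible by $T(\p)$ to this order, so they have been absorbed into $E$ and $J$.

Let $e_1,e_2,e_3$ be the elementary symmetric functions of $q_1,q_2,q_3$, and put $l=mq_3-(m-1)e_1$. The part of the Jacobi identity linear in $v$, evaluated on $v=e^{-e_1z}$, is
\begin{equation}\label{Jac}
\sum_{\rm cyc}\left[\frac{(q_1+(m-1)s)E(q_2)-(q_2+(m-1)s)E(q_1)}{T(s)}\,l+J(q_1,q_2)J(s,q_3)\right]=0 .
\end{equation}
It holds through degree six. The first term comes from varying the last term of (\ref{Dirac}) by $\delta v=E(\p)\gamma_3$ and regrouping the cyclic sum. The fraction equals $(q_2-q_1)(m-1+\alpha U_2+\beta U_4)/(1+cs^2)$, where
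\[
U_2=(m-1)s^2-(m-2)p,\qquad U_4=(m-1)s^4-(3m-4)s^2p+(m-3)p^2 .
\]

Write $\av f=\sum_{\rm cyc}(q_2-q_1)f\big/\sum_{\rm cyc}(q_2-q_1)q_3^2$, and specialize to $e_2=0$. Then $s=e_1-q_3$ and $p=-sq_3$. The values of $\av{q_3^j}$ for $j=0,\dots,5$ are $0,0,1,e_1,e_1^2,e_1^3+e_3$. Consequently
\begin{align*}
\av{s^2l}&=-(2m-1)e_1,&\av{U_2l}&=-(m^2-1)e_1,\\
\av{s^4l}&=-(4m-3)e_1^3+me_3,&\av{U_4l}&=-(m^2-1)e_1^3-m^2e_3,\\
\av{s^2pl}&=-(m-1)e_1^3+me_3 .
\end{align*}

In degree four, (\ref{Jac}) reads $\alpha\av{U_2l}=c(m-1)\av{s^2l}$, so that
\begin{equation}
\alpha=c\,\frac{2m-1}{m+1}.
\end{equation}

Next shift $v$ by a constant $v_0$. To first order in $v_0$ and lowest degree, this adds $-2bv_0q^3$ to $E$ and $-m^2v_0(q_2-q_1)$ to $J$. The coefficient of $v_0$ in degree four is
\[
-2b\av{U_2l}-m^2a\av{(q_3-s)(s^2+e_1^2)}=\left(2(m^2-1)b+3m^2a\right)e_1 .
\]
It must vanish, so $a=2(m^2-1)\tau$ and $b=-3m^2\tau$ for some $\tau$.

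Put $\mu=c^2(m-2)/(m+1)$. In degree six, (\ref{Jac}) is
\[
\beta\av{U_4l}+\mu\av{\left((2m-1)s^2p-(m-1)s^4\right)l}-3a^2e_1^3-2b(a+b)e_3=0,
\]
where the last two terms are $\av{(q_3-s)(as^2+bp)(ae_1^2-bp)}$. The coefficients of $e_3$ and $e_1^3$ give
\[
\beta=\mu-6(m^2+2)\tau^2,\qquad (m^2-1)\beta=2(m-1)^2\mu-12(m^2-1)^2\tau^2 .
\]
Eliminating $\beta$ and dividing by $m-2$ leaves
\begin{equation}\label{ctau}
(m-3)c^2=6(m+1)^2(m+2)\tau^2 .
\end{equation}

It remains to express $c$ and $\tau$ through $k_\pm$. The mirrors lie at $v=\pm1/m$. At constant $v$, the first correction to the Dirac bracket is $P_1$ evaluated on the covector $dv-mv\,du$, which on a mirror equals $\mp m\,dt$. So $m^2k_\pm$ is the coefficient of $q^3$ in $E(q)+vJ(-q,q)-m^2v^2q^2/T(q)$. This coefficient is $\alpha+c\mp2b/m$, whence
\begin{equation}\label{kpm}
k_\pm=\frac{3c}{m(m+1)}\pm\frac{6\tau}m .
\end{equation}
Now (\ref{ctau}) becomes $2(m-3)(k_++k_-)^2=3(m+2)(k_+-k_-)^2$, which is (\ref{quadric}).

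\medskip\noindent\textbf{Theorem B.} \emph{If $P_0+\kappa K_k$ extends to a polynomial Poisson bracket modulo $\kappa^3$, then $k$ satisfies (\ref{quadric}) on every edge of the Coxeter diagram.}
\medskip

For $m=3,4,6$ the nonzero solutions have ratios $k_+/k_-=1$, $2^{\pm1}$ and $3^{\pm1}$. These are the ratios of squared root lengths, in agreement with the central invariants of \cite{DLZ}, although no Lie algebra entered the derivation. For odd $m$ the two mirrors are conjugate, and the condition reads $(m-3)k^2=0$. So for $H_3$, $H_4$ and $I_2(m)$ with odd $m\geq5$, the unique first-order deformation is obstructed at second order.

\subsection{The Surviving Anomaly}

Now let $P$ be the Drinfeld-Sokolov operator of a simple Lie algebra. Its differential is $Q=Q_0+\cdots$, where $Q_0$ belongs to $P_0$ and the other terms raise the degree by more than one. The lowest term of a $Q$-cocycle is a $Q_0$-cocycle, and if that term is $Q_0$-exact it can be removed by a $Q$-coboundary. At fixed weight and ghost number the degree is bounded, so this process ends. Theorem A therefore gives $H^1(F)=0$. It also shows that every class in $H^2(F)$ has a representative $C_k+\cdots$ of weight one, which is exact if $k=0$.

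The terms of $\Pi$ of degree two, and then of degree four, are $Q_0$-closed by the Jacobi identity, hence $Q_0$-exact. They can be removed by weight-preserving changes of the currents. These changes are polynomial and invertible, since their generators raise the degree at fixed weight. So one may assume $\Pi=\Pi_0+\kappa\Pi_1+\kappa^2\Pi_2+\cdots$, as in the previous subsection. The invariant $k^0$ of $\Pi_1$ is nonzero: $(P_1)_{11}=\p^3$, whereas a $Q_0$-coboundary of weight one vanishes at $u=0$.

If the Lie algebra is simply laced, there is one orbit of mirrors, and so $\dim H^2(F)\leq1$. Otherwise there are two orbits, joined by an edge with $m=4$ or $6$. Given a cocycle $C_k+\cdots$, add $\varepsilon\kappa$ times its terms of degrees three and five to $\Pi$. The Jacobi identity then holds through degree six, modulo $\varepsilon^2$. So $k^0+\varepsilon k$ satisfies (\ref{quadric}). This quadratic form is nondegenerate and $k^0\neq0$, so $k$ is confined to a line. Again $\dim H^2(F)\leq1$.

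To obtain a nonzero class, let $N$ be the operator counting the degree. Since $\Pi$ has weight one,
\begin{equation}\label{Euler}
Q\int\sum_id_i\theta^iu_i=-(N+1)\Pi .
\end{equation}
So $\Pi$ is cohomologous to $-\frac12(N-1)\Pi=-\kappa\Pi_1+\cdots$. Suppose this were $QY$. Because the first $Q_0$-cohomology vanishes, the terms of $Y$ of degree below two could be removed. Then $\Pi_1$ would be $Q_0$-exact, which it is not. Hence $\Pi$ spans $H^2(F)$. Using (\ref{corr}) and $Ph\approx\pb u$, one obtains (C).

\medskip\noindent\textbf{Theorem C.} \emph{For the principal $\W$ algebra of a simple Lie algebra with $\kappa\neq0$, the general solution of (\ref{WZ}) is}
\begin{equation}\label{general}
\Delta[\epsilon]\approx\zeta\meas\epsilon^i\,\pb u_i+\delta_\epsilon S,
\end{equation}
\emph{with $S$ local and the constant $\zeta$ uniquely determined. It is trivial only for $\zeta=0$.}

\subsection{Examples}

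For $\W_3$ with $\kappa=1$, the pair of functionals called $(\Delta_0,\bar\Delta_0)$ in \cite{W3} is (\ref{general}) with $\zeta=30$ and $S=\meas(30uh+vb)$. With the identifications made there, the anomalies of \cite{OSSvN} and \cite{GGL} have $\zeta=c/12\pi$ and $\zeta=2$, where $c$ is now the quantum central charge. Theorem C shows that both are nontrivial, and that enlarging the basis of \cite{W3} can produce only counterterms and Ward identity terms.

At $\kappa=0$, equation (\ref{Euler}) gives $Q_0\int\sum d_i\theta^iu_i=-2\Pi_0$, so (\ref{general}) becomes trivial. The unique anomaly of centerless $\W_3$ gravity comes instead from the part of $P$ linear in $\kappa$. Its conformal and $\W_3$ components are
\begin{align}
\Delta[\epsilon]&=30\meas\epsilon\,\p^3h,\nonumber\\
\bar\Delta[\lambda]&=\meas\lambda\left(10u\,\p^3b+15\p u\,\p^2b+9\p^2u\,\p b+2b\,\p^3u\right).
\end{align}

For the centerless algebra with spins $2$ and $4$, the map $v\mapsto-v$ is an automorphism exchanging $k_+$ and $k_-$. The operator $P_1$ of the Lie algebra $B_2$ and its image under this map have invariants proportional to $(1,2)$ and $(2,1)$, in some order. They therefore give a basis of the anomalies. Their difference is a nontrivial anomaly with no term $\epsilon\,\p^3h$. Thus in this theory the vanishing of the usual conformal anomaly does not imply the absence of anomalies.

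\section{Conclusion}

The anomalies of centerless pure $\W$ gravity are located on the mirrors of the reflection group. Each orbit of mirrors carries one copy of the Virasoro anomaly, and the intersections of mirrors contribute neither new anomalies nor relations. The intersections first matter at second order, where they impose (\ref{quadric}). This is why a single anomaly remains at nonzero central charge.

Condition (\ref{quadric}) has been shown here to be necessary. For even $m\geq8$ it has nonzero solutions which do not come from a Lie algebra, and how far these extend has not been determined. Superalgebras and non-principal reductions at zero central charge have not been considered.

\end{document}
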